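\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Sharp Spectrum of the Harmonic Oscillator in the Position Basis of Discrete Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum computer can store a bosonic degree of freedom only after it has been replaced by finite matrices. A standard choice is the position basis, where position is diagonal on $N$ sites and momentum is its discrete Fourier transform. Numerical work suggests that about three quarters of the harmonic oscillator levels survive this replacement, while proofs cover a much smaller fraction and give only upper bounds on the error. We prove that the true fraction is $\pi/4$ and find the asymptotic error, with its sign and prefactor, for every level up to that threshold. For even $N$ on the centered lattice, the ground state error is asymptotic to $\sqrt{8N}e^{-\pi N/2}$. The breakdown occurs in a window of order $N^{1/3}$ levels and is described by Airy functions. A quantization rule then locates the higher levels, apart from an arbitrarily small fraction at the top. We also exclude spurious low eigenvalues and show that shifting one lattice by half a site reduces the error of the low levels by a factor of order $N$.
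\end{abstract}

\section{Introduction}

Quantum simulations of molecules, phonons and scalar fields all begin by turning continuous coordinates into qubit registers. The harmonic oscillator is the basic test of this step. Miceli and McGuigan \cite{MM} compared its position basis and energy basis matrices numerically. They found that the position basis gives the right energies $E_k=k+\frac12$ for roughly the lowest $3/4$ of the levels and then departs from them.

The best rigorous result we know is due to Somma \cite{Somma}. He showed that sampled Hermite functions are approximate eigenvectors, with error $e^{-\Omega(N)}$, for $k\le cN$, where the proof needs $c<\pi/16$. Recent algorithms still rest on estimates of this form \cite{Jain,Prakash}. These estimates give neither the true error nor the true range. Jain et al.\ \cite{Jain} also point out that they lack a proof that the gaps of the matrix are not exponentially small, since other eigenvalues might lie among the expected ones.

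The aim of this paper is to settle these questions. Theorem~\ref{t:low} gives the leading error below the threshold $k=\pi N/4$ for arbitrary lattice offsets. Theorem~\ref{t:rule} gives a quantization rule through and beyond the threshold. Theorem~\ref{t:unif} joins them into one formula for all levels up to $\pi N/4$.

Throughout, $N$ is large. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ when this holds in both directions. Constants do not depend on $N$, the level or the offsets. A quantity is \emph{negligible} if it is $O(N^{-m})$ for every $m$.

\section{Operators in the Position Basis}

The lattice spacing and the half-width of the box are
\begin{equation}
h=\sqrt{2\pi/N},\qquad L=\sqrt{\pi N/2},\qquad\text{so that}\quad Nh=2L,\quad hL=\pi .
\end{equation}
We allow real offsets $\alpha$ in position and $\beta$ in momentum, and put $\Gamma_\alpha=h(\mathbb Z+\alpha)$. A state is a function $u$ on $\Gamma_\alpha$ with $u(x+2L)=e^{2\pi i\beta}u(x)$. The inner product is $\langle u,u'\rangle=h\sum\bar uu'$, summed over one period. The discrete Fourier transform is
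\begin{equation}
(Fu)(p)=\hat u(p)=\frac{h}{\sqrt{2\pi}}\sum_{x\in\Gamma_\alpha\cap[-L,L)}e^{-ipx}u(x),\qquad p\in\Gamma_\beta .
\end{equation}
It is unitary onto the space with offsets $(\beta,-\alpha)$, so every position estimate has a momentum counterpart.

For a $2L$-periodic function $g$, the operator $g(X)$ multiplies $u$ by $g$, and $g(P)$ multiplies $\hat u$ by $g$. Let $w$ be the $2L$-periodic function equal to $x^2$ on $[-L,L]$. Our Hamiltonian is the $N\times N$ matrix
\begin{equation}
H_N=\tfrac12\big(w(X)+w(P)\big),
\end{equation}
with eigenvalues $\lambda_0\le\dots\le\lambda_{N-1}$. The matrix of \cite{MM} has $\alpha=\beta=\frac12$ for even $N$ and $\alpha=\beta=0$ for odd $N$. That of \cite{Somma,Jain} has $\alpha=\beta=0$ with $N$ even. We call the lattices with $\alpha=\beta\in\{0,\frac12\}$ \emph{symmetric}.

The operator $e^{ijhX}$ shifts momentum by $jh$. Hence, for $\sigma(x)=\sum_j\sigma_je^{ijhx}$ and periodic Lipschitz $g$,
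\begin{equation}\label{e:comm}
\|[\sigma(X),g(P)]\|\le \operatorname{Lip}(g)\sum_j|jh\,\sigma_j| ,
\end{equation}
and the same holds with $X$ and $P$ exchanged.

We turn a rapidly decaying function $f$ on the line into a state by setting
\begin{equation}
(Sf)(x)=\sum_{m\in\mathbb Z}e^{-2\pi i\beta m}f(x+2Lm),\qquad x\in\Gamma_\alpha .
\end{equation}
Let $\hat f(p)=(2\pi)^{-1/2}\int e^{-ipx}f(x)\,dx$. Unfolding the sum, and Poisson summation for Schwartz $f$, give
\begin{equation}\label{e:S}
\langle u,Sf\rangle=h\sum_{x\in\Gamma_\alpha}\bar u(x)f(x),\qquad FSf=S\hat f ,
\end{equation}
where the last $S$ uses the offsets $(\beta,-\alpha)$.

Finite operators of this kind appear in Jagannathan et al.\ \cite{JSV}. Their use for bosonic fields, with Nyquist--Shannon error estimates and numerical tests, is developed by Macridin et al.\ \cite{Mac18,Mac21} and by Klco and Savage \cite{KS}. Periodized Hermite functions were introduced as eigenvectors of $F$ by Mehta \cite{Mehta}.

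\section{Energy Eigenstates on the Lattice}

Let $\psi=\psi_k$ be the normalized Hermite function, positive for large $x$, and write $E=E_k$. It satisfies $\psi''=q\psi$ with $q=x^2-2E$, as well as $\hat\psi=(-i)^k\psi$ and $|\psi|\le1$ \cite[Ch.~18]{DLMF}. For $E<\pi N/4=L^2/2$ we define
\begin{equation}
\kappa=\sqrt{L^2-2E},\qquad \eta=\frac{L}{\kappa^3},\qquad
A_k=\int_{\sqrt{2E}}^L\sqrt q\,dx=\frac{L\kappa}{2}-E\arccosh\frac{L}{\sqrt{2E}} .
\end{equation}
Here $A_k$ is the tunneling action from the turning point to the edge of the box. Comparison with $\int x\sqrt q\,dx$ gives
\begin{equation}\label{e:A}
\frac{\kappa^3}{3L}\le A_k\le\frac{\kappa^3}{3\sqrt{2E}} .
\end{equation}
We also need $c_k=\sqrt{2\pi}\,(E/e)^E/k!$, which tends to $1$ by Stirling's formula.

Our trial state is $\phi=\phi_k=S\psi$. Put $W(x)=w(x)-x^2$. This function vanishes in the box. At $|x|=L+t$ it equals $-4Lt$ for $0\le t\le2L$, and $|W|\le4Lt+t^2$ for all $t\geq0$. By \eqref{e:S}, the residual is
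\begin{equation}\label{e:R}
R=(H_N-E)\phi=\tfrac12(R_x+R_p),\qquad R_x=S(W\psi),\qquad FR_p=(-i)^kS(W\psi).
\end{equation}

\begin{lemma}\label{l:trial}
Suppose $\eta$ is below a sufficiently small constant, and let $\tau=-2\psi(L)\psi'(L)$. Then
\begin{gather}
\tau=2\kappa\psi(L)^2(1+O(\eta))=\frac{c_k}{\pi}e^{-2A_k}(1+O(\eta)),\label{e:tau}\\
\|\phi\|^2=1+O(\eta),\qquad \|R\|^2\lesssim L^2\kappa^{-4}\tau,\label{e:norms}\\
\langle\phi,R\rangle=\tau\big[(-1)^{k+1}(\cos2\pi\alpha+\cos2\pi\beta)+O(\eta)\big].\label{e:first}
\end{gather}
\end{lemma}

\begin{proof}
\emph{The tail.} Let $x_*\ge0$ be the last critical point of $\psi$, and put $\rho=-\psi'/\psi$ on $[x_*,\infty)$. Since $(\psi'^2-q\psi^2)'=-2x\psi^2$,
\begin{equation}\label{e:ric}
\rho'(x)=\rho^2-q=\psi(x)^{-2}\int_x^\infty2t\,\psi(t)^2dt>0 .
\end{equation}
So $\log\psi$ is concave there, and $\rho\ge\sqrt q$ where $q\geq0$. The function $\psi^2-\psi'^2/q$ has derivative $2x\psi'^2/q^2\ge0$ on $[0,x_*]$, which shows that $|\psi|\le\psi(x_*)$ everywhere. Together these facts give
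\begin{equation}\label{e:tan}
|\psi(x)|\le\psi(a)e^{-\rho(a)(x-a)}\qquad(a\ge x_*,\ x\in\mathbb R).
\end{equation}

Put $t_0=\kappa^2/(4L)$, so that $t_0\ge1/\kappa$ and $q\asymp\kappa^2$ on $[L-t_0,L+2t_0]$. On this interval, \eqref{e:ric} and \eqref{e:tan} give $\rho'\le x/\rho+1/(2\rho^2)\lesssim L/\kappa$. Hence $\rho=\sqrt q\,(1+O(\eta))$, which proves the first equality in \eqref{e:tau}. Keeping only $[x,x+1/\kappa]$ in the integral \eqref{e:ric} gives the reverse bound, so
\begin{equation}\label{e:rho}
\rho'\asymp L/\kappa\quad\text{on }[L-t_0,L+t_0].
\end{equation}

By the Liouville--Green theorem \cite[Ch.~6, Thm.~2.1]{Olver}, $\psi(L)$ is a constant times $\kappa^{-1/2}e^{-A_k}$, with relative error $O(\int_L^\infty x^2q^{-5/2}dx)=O(\eta)$. Matching with $\psi^2\sim2^kx^{2k}e^{-x^2}/(k!\sqrt\pi)$ at infinity shows that the square of the constant is $c_k/2\pi$. This completes \eqref{e:tau}.

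\emph{The norms.} By \eqref{e:S},
\[
\|\phi\|^2=\sum_me^{2\pi i\beta m}\,h\sum_{x\in\Gamma_\alpha}\psi(x)\psi(x+2Lm).
\]
For $m\neq0$, one of the two arguments has modulus at least $|m|L$. By \eqref{e:tan} and $h\le\pi/\kappa$, these terms total $O(\psi(L)/\kappa)$. Poisson summation turns the term $m=0$ into $1$ plus overlap integrals of $\hat\psi$ with its translates by nonzero multiples of $2L$, and these obey the same bound. Now $\psi(L)/\kappa=O(\eta)$ by \eqref{e:A} and \eqref{e:tau}.

Next, $|W\psi|\le(4Lt+t^2)\psi(L)e^{-\kappa t}$ at $|x|=L+t$. Adding the norms over successive periods gives $\|R_x\|\lesssim L\kappa^{-3/2}\psi(L)$, and likewise for $R_p$. This proves \eqref{e:norms}.

\emph{The expectation value.} We have $\langle\phi,R_x\rangle=h\sum\bar\phi W\psi$. Consider the sites $x=L+t$ with $t>0$. For $t\le2L$, \eqref{e:tan} gives
\[
\bar\phi(x)=(-1)^ke^{-2\pi i\beta}\psi(L-t)+O(\psi(L)).
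\]
For $t>2L$, both $|\phi(x)|$ and $|\psi(L-t)|$ are $O(\psi(L)e^{\rho(L)L})$, so their products with $\psi(L+t)$ are $O(\psi(L)^2e^{-\kappa t/2})$. Up to an error $O(L\psi(L)^2/\kappa^2)=O(\eta\tau)$, these sites therefore contribute
\begin{equation}\label{e:sum}
(-1)^{k+1}e^{-2\pi i\beta}\,4L\,h\sum_{t>0}t\,m(t),\qquad m(t)=\psi(L+t)\psi(L-t).
\end{equation}

We replace this sum by an integral. On $[0,t_0]$ write $m=\psi(L)^2e^{-\Phi}$. Then $\Phi(0)=\Phi'(0)=0$, and $\Phi''\asymp L/\kappa$ by \eqref{e:rho}. Applying \eqref{e:tan} at $a=L\pm t_0$ extends the decay to larger $t$, and gives $|m(t)|\le\psi(L)^2e^{-c\kappa t}$ for all $t\ge t_0/2$.

Split $t\,m(t)$ into two pieces with a smooth cutoff that changes on $[t_0/2,t_0]$. The sum and the integral of the outer piece are both $O(\psi(L)^2/\kappa^2)$. The inner piece, extended by zero to $t<0$, is continuous. Its second derivative is a measure of total variation $O(\psi(L)^2)$, because
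\[
|m^{(j)}(t)|\lesssim\psi(L)^2(L/\kappa)^{j/2}e^{-cLt^2/\kappa}\quad(j\le2,\ 0\le t\le t_0),\qquad t_0^{-2}\lesssim L/\kappa .
\]
By Poisson summation, its sum and its integral differ by $O(\psi(L)^2/L^2)$. The replacement thus changes \eqref{e:sum} by $O(\eta\tau)$.

The differential equation gives
\[
4Lt\,m(t)=\frac{d}{dt}\big[\psi'(L+t)\psi(L-t)+\psi(L+t)\psi'(L-t)\big],
\]
so $4L\int_0^\infty t\,m\,dt=\tau$. The sites $x<-L$ give the same main term with the conjugate phase. Hence $\langle\phi,R_x\rangle=2(-1)^{k+1}\tau\cos2\pi\beta+O(\eta\tau)$. The term $R_p$ gives the same with $\beta$ replaced by $-\alpha$.
\end{proof}

The Wronskian in the last step is the one familiar from double-well tunneling; see Landau and Lifshitz \cite[\S50]{LL}.

\section{Comparison - Below the Threshold}

We can now compare the two spectra.

\begin{theorem}\label{t:low}
There is a constant $C$ such that, for all offsets and all $k$ with $d=\pi N/4-E_k\ge C\sqrt N$, the eigenvalue $\lambda_k$ is simple and
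\begin{equation}\label{e:low}
\lambda_k-E_k=\frac{c_k}{\pi}e^{-2A_k}\Big[(-1)^{k+1}(\cos2\pi\alpha+\cos2\pi\beta)+O(N/d^2)\Big].
\end{equation}
Up to a phase, its unit eigenvector is within $O(\sqrt Nd^{-1}e^{-A_k})$ of the normalized vector of samples of $\psi_k$ on $\Gamma_\alpha\cap[-L,L)$.
\end{theorem}

A small residual places some eigenvalue near $E_k$. To identify it as the $k$th, we must show that there are no others.

\begin{lemma}\label{l:count}
For some constant $C'$, we have $\lambda_j-E_j$ negligible whenever $E_j\le\pi N/4-C'\sqrt N$.
\end{lemma}

\begin{proof}
We map lattice states isometrically into $L^2(\mathbb R)$ at an energy cost $O(L)$. Choose a smooth $\chi$ with values in $[0,1]$, equal to $1$ for $|x|\le L-1$ and to $0$ for $|x|\ge L+1$, such that $|\chi'|\lesssim1$ and $\sum_m\chi(x+2Lm)^2=1$. For a unit state $u$, put
\[
v(x)=\frac{h}{\sqrt{2\pi}}\sum_{p\in\Gamma_\beta}\chi(p)\hat u(p)e^{ipx},\qquad Ju=\chi v .
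\]
Then $\|Ju\|^2=\int_{-L}^L|v|^2=1$. Let $H$ be the continuum oscillator. We fold $\langle Ju,HJu\rangle$ onto one period. The terms containing $\chi\chi'$ cancel, and $x^2\le w(x)+4L$ on the support of $\chi$. Therefore
\[
2\langle Ju,HJu\rangle\le\int_{-L}^L\big(|v'|^2+w|v|^2\big)+O(L),\qquad
\int_{-L}^L|v'|^2\le\langle u,w(P)u\rangle+4L .
\]
The Fourier coefficients of $w$ are $w_j=2(-1)^j/(jh)^2$ for $j\ne0$. Since $\overline{\hat u(p+jh)}\hat u(p)$ is $2L$-periodic in $p$,
\[
\int_{-L}^Lw|v|^2-\langle u,w(X)u\rangle
=-\frac h2\sum_{j\ne0}w_j\sum_{p\in\Gamma_\beta}\big(\chi(p+jh)-\chi(p)\big)^2\,\overline{\hat u(p+jh)}\,\hat u(p).
\]
By Cauchy--Schwarz, this is $O\big(\sum_{j\neq0}\min(1,(jh)^{-2})\big)=O(1/h)=O(L)$. We have shown
\begin{equation}\label{e:ims}
\langle Ju,HJu\rangle\le\langle u,H_Nu\rangle+O(L).
\end{equation}

Let $M=\lfloor(L-2)^2/2\rfloor=\pi N/4-O(L)$, and let $V$ be the span of the $\phi_j$ with $j<M$. For these $j$, \eqref{e:tan} with $a=L-\frac32$ gives
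\[
|\psi_j(x)|\le e^{-c\sqrt L(|x|-L+3/2)}\qquad(|x|\ge L-1),
\]
and the same holds for $\hat\psi_j$. The cutoffs can thus be removed from
\[
\langle\psi_j,Ju\rangle=h\sum_{p\in\Gamma_\beta}\chi(p)\,\overline{\widehat{\chi\psi_j}(p)}\,\hat u(p)
\]
with negligible error, which leaves $\langle\phi_j,u\rangle$. If $u\perp V$, it follows that $\langle Ju,HJu\rangle\ge M-1$. Then \eqref{e:ims} gives $\langle u,H_Nu\rangle\ge M-O(L)$.

For $j<M$ we have $\eta\lesssim L^{-1/2}$, so the residual of $\phi_j$ is negligible by Lemma~\ref{l:trial} and \eqref{e:A}. The $E_j$ are separated by $1$, so the overlaps between distinct $\phi_j$ are negligible too. Up to an operator of negligible norm, $H_N$ is therefore block diagonal on $V\oplus V^\perp$. The first block has eigenvalues $E_0,\dots,E_{M-1}$, and the second is at least $M-O(L)$. Weyl's perturbation inequality finishes the proof.
\end{proof}

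\begin{proof}[Proof of Theorem~\ref{t:low}]
By Lemma~\ref{l:count}, $\lambda_k$ is the only eigenvalue within $\frac12$ of $E$. Let $u_j$ be orthonormal eigenvectors. Since $\langle u_j,R\rangle=(\lambda_j-E)\langle u_j,\phi\rangle$,
\begin{equation}\label{e:temple}
\langle\phi,R\rangle=(\lambda_k-E)\Big(\|\phi\|^2-\sum_{j\ne k}\frac{|\langle u_j,R\rangle|^2}{(\lambda_j-E)^2}\Big)+\sum_{j\ne k}\frac{|\langle u_j,R\rangle|^2}{\lambda_j-E}.
\end{equation}
Both sums are $O(\|R\|^2)$. Lemma~\ref{l:trial} now gives \eqref{e:low}, because $\kappa^2=2d$ and $\eta\le L^2/\kappa^4\asymp N/d^2$. The part of $\phi$ orthogonal to $u_k$ has norm $O(\|R\|)$. By \eqref{e:tan}, $\phi$ differs from the samples of $\psi$ by $O(e^{-A_k}/\kappa)$ in norm. These two bounds give the eigenvector estimate.
\end{proof}

For fixed $k$ and even $N$, the matrix of \cite{MM} therefore satisfies
\begin{equation}\label{e:fixed}
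\lambda_k=k+\frac12+(-1)^k\sqrt{8N}\,\frac{(\pi N)^k}{k!}\,e^{-\pi N/2}\big(1+O_k(1/N)\big).
\end{equation}
On Somma's lattice the sign of the error is reversed. For $k=N/2$ and $k=3N/4$, the closed form of $2A_k/N$ tends to approximately $0.249$ and $0.010$. The decay rates that Somma fitted numerically for these levels are $0.248$ and $0.010$ \cite{Somma}.

The second-order estimate in \eqref{e:temple} is that of Temple and Kato \cite{Kato}. The proof of \eqref{e:ims} adapts the IMS localization formula, for which see Simon \cite{Simon}. The number $\pi/4$ itself is known heuristically from the Fourier grid method, as the area ratio of a disk to the square around it; see Kosloff \cite{Kosloff} and Fattal et al.\ \cite{FBK}.

\section{Comparison - The Threshold and Beyond}

\subsection{The Quantization Rule}

In this section the lattice $\Gamma=\Gamma_\alpha$ is symmetric. Then $F$ acts on the state space, commutes with $H_N$, and satisfies $F^2u(x)=u(-x)$. We say that $u$ has \emph{class} $k$ if $Fu=(-i)^ku$. Each of the four classes is invariant under $H_N$ and under complex conjugation.

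Levels of different classes can cross near the threshold. We therefore let $\Lambda_k$ be the $(\lfloor k/4\rfloor+1)$th smallest eigenvalue in class $k$. Since $\phi_k$ has class $k$, we have $\Lambda_k=\lambda_k$ in the range of Theorem~\ref{t:low}.

For an energy $\lambda>0$, put $q=x^2-2\lambda$. Define $\zeta(x)$ for $x\geq0$ to have the sign of $q$ and to satisfy
\begin{equation}
\tfrac23|\zeta(x)|^{3/2}=\Big|\int_{\sqrt{2\lambda}}^x|q(t)|^{1/2}dt\Big|,\qquad\text{and set}\quad s(\lambda)=\zeta(L).
\end{equation}
We use the two Airy phases
\begin{equation}
\theta_+(s)=\arctan\frac{\Ai(s)}{\Bi(s)},\qquad\theta_-(s)=\arctan\frac{\Ai'(s)}{\Bi'(s)},
\end{equation}
taken continuous on $\mathbb R$ and vanishing at $+\infty$. Let $\theta_k=\theta_+$ if $(-1)^k\cos2\pi\alpha=-1$, and $\theta_k=\theta_-$ otherwise. Finally, put
\begin{equation}
Z_k(\lambda)=\lambda-\frac12-\frac4\pi\,\theta_k(s(\lambda)).
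\end{equation}

\begin{theorem}\label{t:rule}
Fix $\varepsilon>0$. On a symmetric lattice, for $2N/3\le k\le(1-\varepsilon)N$,
\begin{equation}
Z_k(\Lambda_k)=k+O(N^{-1/3}).
\end{equation}
\end{theorem}

Constants in this section may depend on $\varepsilon$. The Airy Wronskian gives
\begin{equation}\label{e:phase}
\theta_+'=\frac{-1}{\pi(\Ai^2+\Bi^2)},\qquad\theta_-'=\frac{s}{\pi(\Ai'^2+\Bi'^2)} .
\end{equation}
By the standard Airy asymptotics \cite[Ch.~9]{DLMF}, both equal $-\sqrt{\max(-s,0)}+O(1)$. For $0.4L^2\le\lambda\le L^2$ we have $s'(\lambda)=O(L^{-2/3})$, and so
\begin{equation}\label{e:Zp}
Z_k'(\lambda)=1-\frac4\pi\arccos\min\Big(1,\frac L{\sqrt{2\lambda}}\Big)+O(L^{-2/3}).
\end{equation}
Also $Z_k(L^2)=N+O(1)$. The solutions of $Z_k(\lambda)=k$ that concern us thus lie well inside a window
\[
0.4L^2\le\lambda\le(1-\varepsilon')L^2,\qquad\varepsilon'=\varepsilon'(\varepsilon)>0 .
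\]
On this window $Z_k'\asymp1$, so the rule determines $\Lambda_k$ to within $O(N^{-1/3})$.

The proof uses the classical orbit $x^2+p^2=2\lambda$. Where $|x|\gtrsim|p|$, we show that an eigenvector solves the continuum equation with a boundary condition at $x=L$. The Fourier symmetry then fixes its phase at the point $x=p$.

\subsection{From the Matrix to a Differential Equation}

Fix $\lambda$ in the window. Put $x_0=\sqrt\lambda$ and $a_j=x_0+j\delta L$. Choose the constant $\delta>0$ so small that $a_{-3}\ge L/2$ and $a_7\le\min(L,\sqrt{2\lambda})$. We work on the interval $I=[a_{-1},L]$.

We need three smooth even cutoffs with values in $[0,1]$ and $j$th derivatives $O(L^{-j})$:
\begin{itemize}
\item $\sigma$ is $2L$-periodic, equal to $0$ for $|x|\le a_{-3}$ and to $1$ for $a_{-2}\le|x|\le L$;
\item $g$ is $2L$-periodic, equal to $0$ for $|p|\le a_4$ and to $1$ for $a_5\le|p|\le L$;
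\item $b$ equals $1$ for $|p|\le a_5$ and $0$ for $|p|\ge a_6$.
\end{itemize}
Define
\begin{equation}
(T_bu)(x)=h\sum_{t\in\Gamma}B(x-t)u(t),\qquad B(x)=\frac1{2\pi}\int b(p)e^{ipx}dp .
\end{equation}
By Poisson summation, $T_b$ sends the lattice wave $e^{ipx}$, $|p|\le L$, to the function $b(p)e^{ipx}$ on the line. In particular, $T_bw(P)u=-(T_bu)''$ and $\|T_bu\|_{L^2(I)}\le\|u\|$. The kernels of $T_b$, $LT_{b'}$ and $T_{b''}$ are all $O(L(1+L|x|)^{-10})$.

If $u$ has class $k$, then $v=T_bu$ has parity $(-1)^k$ and satisfies $v(x+2L)=e^{2\pi i\alpha}v(x)$. Hence $v(L+t)=(-1)^k\cos(2\pi\alpha)\,v(L-t)$, which gives the \emph{wall condition}
\begin{equation}\label{e:wall}
v(L)=0\quad\text{if }\theta_k=\theta_+,\qquad v'(L)=0\quad\text{if }\theta_k=\theta_- .
\end{equation}

\begin{lemma}\label{l:ode}
Let $\xi=(H_N-\lambda)u$, with $\|u\|\le1$ and $\|\xi\|\le1$, and let $v=T_bu$. Then $u=v+O(L^{-3/2})$ at the sites in $I$. Moreover, on $I$,
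\begin{equation}
-v''+qv=2T_b\xi+r_1+r_2,\qquad\sup_I|r_1|\lesssim L^{-3/2},\qquad\int_I|r_2|\lesssim L^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $u$ is small near the corners of the phase space box. Put $u_c=\sigma(X)g(P)u$. By \eqref{e:comm}, the commutators $[\sigma(X),w(P)]$ and $[g(P),w(X)]$ are $O(1)$, while $[\sigma(X),g(P)]$ is $O(L^{-2})$. So $\|(H_N-\lambda)u_c\|\lesssim1$, and the part of $u_c$ with momentum $|p|<a_4$ has norm $O(L^{-2})$. Thus
\[
C\|u_c\|\ge2\langle u_c,(H_N-\lambda)u_c\rangle\ge(a_{-3}^2+a_4^2-2\lambda)\|u_c\|^2-CL^{-2}.
\]
Since $a_{-3}^2+a_4^2-2\lambda\gtrsim L^2$, we get $\|u_c\|\lesssim L^{-2}$.

A unit state is pointwise at most $h^{-1/2}\lesssim L^{1/2}$. Hence $g(P)u$ is $O(L^{-3/2})$ at sites within $\delta L$ of $I$, and $O(L^{1/2})$ at all sites. The kernel bounds then show that $T_b$, $LT_{b'}$ and $T_{b''}$ map $g(P)u$ to functions that are $O(L^{-3/2})$ on $I$. On the lattice, $u-v=g(P)u-T_bg(P)u$, which proves the first claim.

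Now apply $T_b$ to $(w(P)+w(X)-2\lambda)u=2\xi$. Using $w(t)=t^2+W(t)$ and $x^2-t^2=2x(x-t)-(x-t)^2$, we obtain the stated equation with
\[
r_1=2ix\,T_{b'}u+T_{b''}u,\qquad r_2=-h\sum_{t\in\Gamma}B(x-t)W(t)u(t).
\]
Since $g=1$ on the support of $b'$, we may replace $u$ by $g(P)u$ in $r_1$, and its bound follows. Only sites $|t|=L+t'$ with $t'>0$ contribute to $r_2$, so
\[
\int_I|r_2|\lesssim L^{1/2}\,h\sum_{t'>0}(Lt'+t'^2)(1+Lt')^{-9}\lesssim L^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Solving the Equation}

On $I$ we have $\zeta'\asymp L^{1/3}$ and $\zeta''/\zeta'=O(1/L)$. Introduce the weights
\[
n(x)=L^{-1/6}(1+|\zeta|)^{-1/4},\qquad G(x)=\exp\big(\tfrac23\max(\zeta,0)^{3/2}\big).
\]
Then $n\le L^{-1/6}$ on $I$, and $n\asymp L^{-1/2}$ on $[a_{-1},a_3]$. Both $\int_In^2$ and $h\sum_{\Gamma\cap I}n^2$ are $O(1)$.

We use Olver's turning point theorem \cite[Ch.~11, Thm.~3.1]{Olver}, with variable $x/\sqrt{2\lambda}$ and large parameter $2\lambda$. It gives real solutions $\mathcal A,\mathcal B$ of $y''=qy$ on $I$ such that
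\begin{equation}
\sqrt{\zeta'}\,\mathcal A=\Ai(\zeta)+e_1,\qquad\sqrt{\zeta'}\,\mathcal B=\Bi(\zeta)+e_2,\qquad
G|e_1|+\frac{|e_2|}G\lesssim L^{-2}(1+|\zeta|)^{-1/4}.
\end{equation}
The $\zeta$-derivatives of $e_1$ and $e_2$ obey the same bound with exponent $+1/4$.

Choose an angle $\vartheta$ so that the first of the two solutions
\[
y=\mathcal A\cos\vartheta-\mathcal B\sin\vartheta,\qquad z=\mathcal A\sin\vartheta+\mathcal B\cos\vartheta
\]
satisfies \eqref{e:wall}. Since $\zeta''/\zeta'^2=O(L^{-4/3})$, we can take $\vartheta=\theta_k(s(\lambda))+O(L^{-4/3})$, and then $|\sin\vartheta|\lesssim G(L)^{-2}$. As $G$ is nondecreasing, $|y|\lesssim n/G$ and $|z|\lesssim nG$. The Wronskian is $\Omega=yz'-y'z=1/\pi+O(L^{-2})$. The Green function therefore satisfies
\begin{equation}
K(x,t)=\Omega^{-1}z(\min(x,t))\,y(\max(x,t)),\qquad|K(x,t)|\lesssim n(x)n(t).
\end{equation}
On $[a_{-1},a_3]$, the Airy asymptotics give
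\begin{equation}\label{e:wkb}
y-iz=\pi^{-1/2}|q|^{-1/4}\big[e^{i(\Xi-\pi/4-\vartheta)}+O(L^{-2})\big],\qquad\Xi(x)=\int_x^{\sqrt{2\lambda}}|q|^{1/2}dt .
\end{equation}

Let $u$ have class $k$ and satisfy the hypotheses of Lemma~\ref{l:ode}. Then $\int_In(|r_1|+|r_2|)\lesssim L^{-2/3}$. Variation of constants, with the wall condition, yields
\begin{equation}\label{e:rep}
v(x)=a\,y(x)+2\int_IK(x,t)\,T_b\xi(t)\,dt+O(L^{-2/3}n(x))\qquad(x\in I),
\end{equation}
where the amplitude $a$ depends linearly on $u$. The integral is $O(\|\xi\|n(x))$. Also $\|v\|_{L^2(I)}\le1$, and $\|y\|_{L^2(I)}\gtrsim1$ by \eqref{e:wkb}. Hence $|a|\lesssim1$, and
\begin{equation}\label{e:sup}
|u|\lesssim L^{-1/6}\quad\text{at the sites in }I .
\end{equation}

There is also a lower bound. For some constant $\omega>0$,
\begin{equation}\label{e:amp}
|a|\gtrsim1\quad\text{if }\|u\|=1\text{ and }\|\xi\|\le\omega .
\end{equation}
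Indeed, $u$ is an eigenvector of $F$, so $\langle u,w(X)u\rangle=\langle u,H_Nu\rangle=x_0^2+O(1)$. Since $w\le L^2$ and $|u|$ is even, a fixed fraction of the mass of $u$ lies in $I$. By \eqref{e:rep} and Lemma~\ref{l:ode}, that mass is $O\big((|a|+\|\xi\|+L^{-2/3})^2\big)$, which proves \eqref{e:amp}.

\subsection{Matching on the Diagonal}

Consider the Gaussian packet at the point $(x_0,x_0)$ of the orbit, and a real function built from it:
\[
\gamma(x)=e^{-(x-x_0)^2/2+ix_0(x-x_0/2)},\qquad f=\operatorname{Im}\big(e^{-ik\pi/4}\gamma\big).
\]
Direct calculation gives $\hat\gamma=\bar\gamma$. For real $u$ of class $k$, \eqref{e:S} then gives $\langle u,S\gamma\rangle=i^k\,\overline{\langle u,S\gamma\rangle}$, that is, $h\sum_\Gamma uf=0$. By linearity this holds for every $u$ of class $k$. Now $f$ is concentrated near $x_0$, and $\hat f$ is concentrated near $\pm x_0$, where $b=1$. So $\int_Ivf$ is negligible, and \eqref{e:rep} becomes
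\begin{equation}\label{e:match}
a\int_Iyf+2\int_I\!\int_If(x)K(x,t)\,T_b\xi(t)\,dt\,dx=O(L^{-7/6}).
\end{equation}

We evaluate the first integral using \eqref{e:wkb} and the expansion
\[
\Xi(x_0+t)=\frac{\pi\lambda}4-\frac\lambda2-x_0t+\frac{t^2}2+O(|t|^3/L).
\]
In $\gamma e^{i\Xi}$ the linear phases cancel, leaving $\int e^{-(1-i)t^2/2}dt=2^{1/4}\sqrt\pi\,e^{i\pi/8}$. In $\gamma e^{-i\Xi}$ they add, and one integration by parts gains a factor $1/L$. With $\Delta=\frac\pi4(Z_k(\lambda)-k)$, the result is
\begin{equation}\label{e:gauss}
\int_Iyf=\frac{\sin\Delta+O(1/L)}{2^{3/4}\sqrt{x_0}},\qquad\int_Izf=\frac{\cos\Delta+O(1/L)}{2^{3/4}\sqrt{x_0}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:rule}]
Call $\mu$ a \emph{root} if $Z_k(\mu)\in k+4\mathbb Z$. We match the roots in the window with the eigenvalues of class $k$.

\emph{Every eigenvalue is near a root.} Take a unit eigenvector, so that $\xi=0$. Equations \eqref{e:amp}, \eqref{e:match} and \eqref{e:gauss} give $\sin\Delta=O(L^{-2/3})$. Since $Z_k'\asymp1$, the eigenvalue is within $O(N^{-1/3})$ of a root.

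\emph{At most one eigenvalue is near each root.} Suppose two orthogonal eigenvectors of class $k$ had eigenvalues within $\omega$ of $\lambda$. Some unit combination of them would have $a=0$ and $\|\xi\|\le\omega$, contrary to \eqref{e:amp}.

\emph{Every root has an eigenvalue near it.} Let $\lambda$ be a root that is not already an eigenvalue of class $k$. Take a second packet on the orbit,
\[
\gamma_2(x)=e^{-(x-a_2)^2/2+ip_2x},\qquad p_2=\sqrt{2\lambda-a_2^2}<a_{-2},
\]
and form the class $k$ state $\xi_*=\sum_{j=0}^3(i^kF)^jS\gamma_2$. Its norm is $O(1)$. All four packets have momenta where $b=1$. Apart from $\gamma_2$ itself, they and their periodic images are centered at least $\delta L$ away from $I$. So $T_b\xi_*-\gamma_2$ is negligible on $I$.

The calculation behind \eqref{e:gauss}, done at $a_2$, gives $|\int_Iy\gamma_2|\asymp L^{-1/2}$. The centers of $f$ and $\gamma_2$ are $2\delta L$ apart, so up to negligible terms
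\[
\Big|\int_I\!\int_IfK\,T_b\xi_*\Big|=\Omega^{-1}\Big|\int_Izf\Big|\,\Big|\int_Iy\gamma_2\Big|\asymp L^{-1}.
\]
Solve $(H_N-\lambda)u=\nu\xi_*$ within class $k$, choosing $\nu>0$ so that $\max(\|u\|,\nu\|\xi_*\|)=1$. At a root, $\int_Iyf=O(L^{-3/2})$, so \eqref{e:match} forces $\nu\lesssim L^{-1/6}$. Therefore $\|u\|=1$, and an eigenvalue of class $k$ lies within $O(L^{-1/6})$ of $\lambda$.

Away from the ends of the window, this is an order-preserving bijection between roots and eigenvalues. Near $\lambda=0.41L^2$, the phase $\theta_k$ is negligible and Theorem~\ref{t:low} applies. This fixes the labels: $\Lambda_k$ corresponds to the root with $Z_k=k$.
\end{proof}

\subsection{One Formula up to the Threshold}

The error term in Theorem~\ref{t:rule} is too large to resolve exponentially small shifts. We close the gap between the two theorems as follows.

\begin{theorem}\label{t:unif}
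On a symmetric lattice, as $N\to\infty$, uniformly over all $k$ with $E_k\le\pi N/4$,
\begin{equation}\label{e:unif}
\Lambda_k-E_k=\frac4\pi\,c_k\,\theta_k(s(E_k))\,(1+o(1)).
\end{equation}
\end{theorem}

\begin{proof}
The Airy asymptotics give $\theta_\pm(s(E_k))=\pm\frac12e^{-2A_k}(1+O(1/A_k))$ for large $A_k$. If $\kappa^2\ge L\log L$, the claim is therefore contained in Theorem~\ref{t:low}.

Suppose next that $\kappa^3\le L(\log N)^{3/4}$. Then $A_k\lesssim(\log N)^{3/4}$ by \eqref{e:A}, so $|\theta_k(s(E_k))|=N^{-o(1)}$. Theorem~\ref{t:rule} and \eqref{e:Zp} give $\Lambda_k-E_k=\frac4\pi\theta_k(s(E_k))+O(N^{-1/3})$. Since $c_k\to1$, this is enough.

In the remaining range, $E_k\sim L^2/2$ and $\eta<(\log N)^{-3/4}$. We use \eqref{e:temple} within class $k$, with the labels $\Lambda_j$. By Theorem~\ref{t:rule}, $\Lambda_k=E_k+o(1)$, and the eigenvalues of this class in $[0.45L^2,0.55L^2]$ have spacings $\gtrsim1$. By \eqref{e:sup} and symmetry, their unit eigenvectors $u_j$ are $O(L^{-1/6})$ at all sites within $L/5$ of $\pm L$. Within the class, \eqref{e:R} gives $\langle u_j,R\rangle=\langle u_j,R_x\rangle=h\sum\bar u_jW\psi$. So, by \eqref{e:tan},
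\[
|\langle u_j,R\rangle|^2\lesssim\big(L^{-1/6}L\kappa^{-2}\psi(L)\big)^2\asymp\eta^{5/3}\tau .
\]
These eigenvalues contribute $O(\eta^{5/3}\tau\log N)=o(\tau)$ to the two sums in \eqref{e:temple}. All others contribute $O(\|R\|^2/L^2)=o(\tau)$. Lemma~\ref{l:trial} now gives \eqref{e:unif}.
\end{proof}

Since $\theta_\pm(0)=\pm\pi/6$, the errors at the threshold tend to $+2/3$ and $-2/3$ on alternate levels. Above it, Theorem~\ref{t:rule} gives $\Lambda_k-E_k=\frac8{3\pi}|s(\Lambda_k)|^{3/2}+O(1)$. This describes the departure of the spectrum seen in \cite{MM}.

Tunneling and quantization rules for Harper's operator, whose symbol is analytic, are treated by Helffer and Sj\"ostrand \cite{HS} and, for nonreal coupling, by Klopp and Oltman \cite{KO}. Our symbol has kinks at the edges of the box, and these produce the Airy phases. Gibbons and Veselov \cite{GV} study the continuum Schr\"odinger operator with a periodized parabola as potential. The condition \eqref{e:wall} also describes its band edges.

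\section{Quantum Computing}

\subsection{Usable Levels}

A register of $\log_2N$ qubits holds $N$ states, and we can now say how many of them have the right energy. For $0<\epsilon<\frac12$, let $N_\epsilon$ be the first $k$ with $|\lambda_k-E_k|>\epsilon$. By \eqref{e:phase}, both $\theta_+$ and $-\theta_-$ decrease strictly from $\pi/6$ to $0$ on $[0,\infty)$. Let $s_\epsilon>0$ be the point where the larger of them equals $\pi\epsilon/4$.

\begin{corollary}
On a symmetric lattice, for fixed $\epsilon$,
\begin{equation}
N_\epsilon=\frac{\pi N}4-(s_\epsilon+o(1))\Big(\frac{\pi N}4\Big)^{1/3}.
\end{equation}
Moreover, there is a constant $C$ such that $\lambda_{k+1}-\lambda_k\ge\frac12$ for all $k\le\pi N/4-CN^{1/3}$.
\end{corollary}

\begin{proof}
If $d=\pi N/4-E_k$ is positive and $o(N)$, then \eqref{e:A} gives $s(E_k)\sim d/(\pi N/4)^{1/3}$. If $|\Lambda_j-E_j|<\frac12$ for all $j\le k+4$, then $\lambda_k=\Lambda_k$, because the eigenvalues in each class are listed in increasing order. Both claims now follow from Theorem~\ref{t:unif} and the monotonicity of the phases.
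\end{proof}

The gap bound supplies the proof that \cite{Jain} notes is missing. Together with the eigenvector estimate of Theorem~\ref{t:low}, it justifies identifying the $k$th eigenvector with the $k$th sampled Hermite function for $k\le\pi N/4-C\sqrt N$.

\subsection{Choosing the Lattice}

An ideal variational quantum eigensolver returns $\lambda_0$. By \eqref{e:fixed}, this lies above $\frac12$ by about $\sqrt{8N}e^{-\pi N/2}$ on the lattice of \cite{MM}. On the lattice of \cite{Somma} it lies below $\frac12$ by asymptotically the same amount.

Theorem~\ref{t:low} shows how to do better. Take integer sites in position and half-integer sites in momentum, so that $\alpha=0$ and $\beta=\frac12$. The two cosines in \eqref{e:low} cancel. For every $k\le(\pi/4-\varepsilon)N$, the error is then $O_\varepsilon(1/N)$ times its value on a symmetric lattice. In particular,
\begin{equation}
\lambda_0=\tfrac12+O\big(N^{-1/2}e^{-\pi N/2}\big).
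\end{equation}
This needs no extra qubits or two-qubit gates. For any offsets, $F$ is the standard quantum Fourier transform between two diagonal matrices whose phases are linear in the site index. Such matrices are products of single-qubit phase gates.

Klco and Savage \cite{KS} use a half-site shift of the momenta to reach the symmetric lattice. The idea of cancelling a leading exponential error by a twist is known from finite-volume calculations; see Brice\~no et al.\ \cite{BDLS}.

\section{Conclusion}

The position basis reproduces a fraction $\pi/4$ of the harmonic oscillator spectrum. We have found the asymptotic error of each of these levels, the shape of the breakdown, and the spectrum beyond it. Several questions remain. Our constants are not explicit, so the theorems do not certify the error at a given small $N$. The quantization rule assumes a symmetric lattice and omits the top $\varepsilon N$ levels, where the orbit approaches the corners of the box. We have also not treated the anharmonic and supersymmetric potentials of \cite{MM}. They break the Fourier symmetry, so the position and momentum edges would have to be analyzed separately.

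\end{document}
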